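\documentclass[preprint,aps,prb,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{A THEORY OF VARYING CONSTANTS WITHOUT SYMMETRY ASSUMPTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Einstein's equations with black-body radiation as the source and with $G$, $c$, $\hbar$ and $\Lambda$ arbitrary functions of position and time. Assuming no symmetry, we find the local form of every expanding solution. The main step is a theorem valid in every spacetime dimension from four upwards: a perfect fluid with non-zero enthalpy density, whose velocity is parallel to a conformal Killing vector, cannot both rotate and expand. No equation of state is needed, and this answers a question left open by Clarkson and Barrett. We then obtain $G\hbar/c^{3}$ and $\Lambda$ in closed form, and show that $\hbar c$ is constant exactly when the energy-momentum tensor is conserved. The Robertson-Walker symmetry assumed by Belinch\'on and Alfonso-Faus follows from their other hypotheses. Under those hypotheses, their gauge invariant scaling laws are the only ones for which the Planck length follows the thermal wavelength.
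\end{abstract}
\maketitle

\section{Introduction.}

Belinch\'on and Alfonso-Faus \cite{BA} let $G$, $c$, $\hbar$ and $\Lambda$ depend on time in a flat Friedmann-Robertson-Walker (FRW) universe filled with radiation. They assumed $G/c^{2}=const.$ and $\Lambda\propto(ct)^{-2}$, took the energy density to be $\rho\propto t^{-2}$, and compared two possible laws for $\hbar$. They arrived at $\hbar c=const.$ and at
\begin{equation}
f\propto t^{1/2},\quad c\propto t^{-1/2},\quad \hbar\propto t^{1/2},\quad G\propto t^{-1},\quad \Lambda\propto t^{-1},\quad m\propto t^{1/2},
\label{BA}
\end{equation}
where $f$ is the scale factor and $m$ is a particle mass. Franzmann \cite{Fr} later wrote the equations for $G$, $c$ and $\Lambda$ depending on all four coordinates, and studied their FRW solutions. Closely related equations govern the renormalization group cosmology of Bonanno and Reuter \cite{BR}, which also starts from an FRW metric.

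Our aim is to determine the ``constants'' and the metric together, with no symmetry imposed. The radiation is taken to be an exact black body, so that its velocity is parallel to a conformal Killing vector \cite{TW,EGS}. For perfect fluids with this property the following is known.

\begin{itemize}
\item Expanding dust is FRW, by the theorem of Ehlers, Geren and Sachs \cite{EGS}. Coley \cite{Co} extended this to fluids with a \emph{barotropic} equation of state. The recent proofs of the shear-free conjecture announced by Bassett \cite{Bas} are also for barotropic fluids.

\item Clarkson and Barrett \cite{CB} dropped the equation of state but assumed \emph{zero vorticity}, and found a family of Stephani universes \cite{St}. In their conclusions they ask for all perfect fluid solutions, and in particular whether rotation can occur. Zero vorticity is still assumed in \cite{CC,MFS}. Conformally stationary metrics that rotate and expand do exist \cite{Ob}, so kinematics alone does not decide the question.
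\end{itemize}

Neither result covers varying constants. The effective source contains $G$ and $\Lambda$ and need not be barotropic, and it is not given to be irrotational. We therefore remove both restrictions at once, and prove that
\[
(\text{density}+\text{pressure})\times(\text{expansion})\times(\text{vorticity})=0
\]
for every perfect fluid of this kind. To our knowledge this is new, also when the constants do not vary.

Section II gives the equations and hypotheses. Section III excludes rotation and integrates the field equations (Theorem 1). Section IV finds the general behavior of the constants (Theorem 2) and the conditions that force FRW symmetry (Theorem 3). Section V treats gauge invariance and the uniqueness of (\ref{BA}) (Theorem 4). All fields are smooth, spacetime is connected, and statements about the form of the metric are local.

\section{The Model.}

\subsection{The equations:}

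With signature $(-+++)$, the field equations are
\begin{equation}
R_{ij}-\tfrac12Rg_{ij}+\Lambda g_{ij}=\kappa T_{ij},\qquad \kappa=\frac{8\pi G}{c^{4}},\qquad T_{ij}=(\rho+p)u_iu_j+pg_{ij},
\label{field}
\end{equation}
where $u_iu^i=-1$. Here $G,c,\hbar>0$ and $\Lambda$ are scalar fields. The metric measures lengths, and $c$ converts arc length $s$ along a world line into clock time through $\dd s=c\,\dd t$. The divergence condition imposed in \cite{BA} is the Bianchi identity of (\ref{field}).\footnote{In an FRW metric, (\ref{field}) adds a term $-2(c'/c)(f'/f)$ to the left side of the acceleration equation printed in \cite{BA}; see \cite{Fr}. With this term included, (\ref{BA}) is a solution.}

We introduce the thermal wave number and the Planck length,
\[
\phi=\frac{k_B\theta}{\hbar c},\qquad l_p^{2}=\frac{G\hbar}{c^{3}},
\]
where $\theta$ is the temperature. The black-body equation of state becomes
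\begin{equation}
\rho=3p=\frac{\pi^{2}}{15}\hbar c\,\phi^{4},\qquad \kappa\rho=\frac{8\pi^{3}}{15}l_p^{2}\phi^{4}.
\label{eos}
\end{equation}
The Einstein tensor is that of a perfect fluid,
\begin{equation}
R_{ij}-\tfrac12Rg_{ij}=(\mu+P)u_iu_j+Pg_{ij},
\label{pf}
\end{equation}
with $\mu=\kappa\rho+\Lambda$ and $P=\kappa p-\Lambda$. We write $\Theta=\nabla_iu^i$ for the expansion and $\omega_{ij}$ for the vorticity.

\subsection{Hypotheses}

\subsubsection{The black-body hypothesis (H0).}

The photon occupation number is $[\exp(-u_ik^i/\phi)-1]^{-1}$, where $k^i$ is the wave vector, and it is constant along null geodesics.

Put $\xi=u/\phi$. Then H0 says that $k^ik^j\nabla_i\xi_j=0$ for all null $k$, that is, $\xi$ is a conformal Killing vector \cite{TW,EGS}. In an FRW metric it says that $\phi f=const.$, which holds for (\ref{BA}).

H0 is stronger than (\ref{eos}), and some such condition is necessary. Without it, every metric obeying (\ref{pf}) with $\mu+P>0$ solves the model, on setting $\kappa\rho=\frac34(\mu+P)$ and $\Lambda=\frac14(\mu-3P)$.

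\subsubsection{The hypotheses of Ref.~\cite{BA} (H1--H3).}

These will be used only where we say so.
\begin{itemize}
\item H1: $G/c^{2}=const.$
\item H2: $\hbar c=const.$
\item H3: $\Lambda=d_0/(c^{2}t^{2})$, where $d_0$ is a constant and $t>0$ is a function that measures clock time along each world line, $c\,u^i\partial_it=1$.
\end{itemize}

\section{Model with rotation.}

In this section we use only (\ref{pf}) and the fact that $\xi=u/\phi$ is a conformal Killing vector for some $\phi>0$. The functions $\mu$ and $P$ are unrestricted, and the dimension of spacetime is $n+1$ with any $n\geq3$.

\subsection{A linear equation for the temperature}

Let $\hat g=\phi^{2}g$. The vector $\xi$ is conformal Killing and of unit length for $\hat g$, hence Killing. On a box $U=I\times\Sigma$ with $\xi=\partial_\eta$ we have
\[
\hat g=-e\otimes e+h,\qquad e=-\hat g(\xi,\cdot),\qquad F=\dd e,
\]
where $h$ and $F$ are tensors on $\Sigma$. The vorticity vanishes exactly where $F$ does.

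A dot denotes the Lie derivative along $\xi$, and vectors orthogonal to $\xi$ are called horizontal. The horizontal gradient of a function is $DS=\dd S-\dot S\,e$, and $D$ commutes with the dot. Applying $\dd$ to $\dd S=\dot S\,e$ and evaluating on horizontal vectors, we see that
\begin{equation}
DS=0\ \text{on an open set}\quad\Longrightarrow\quad \dot S\,F=0\ \text{there}.
\label{comm}
\end{equation}

Define the linear operator
\[
LS=\hat\nabla\hat\nabla S+\frac{S}{n-1}\,\mathrm{Ric}(\hat g).
\]
For $S>0$, the Ricci tensor of $S^{-2}\hat g$ is $(n-1)S^{-1}LS$ plus a multiple of $\hat g$. So $S^{-2}\hat g$ is a perfect fluid with velocity $S\xi$ if and only if
\begin{equation}
LS=w\,e\otimes e+\chi\,\hat g
\label{lin}
\end{equation}
for some functions $w$ and $\chi$. For this fluid, with $\mathsf a$ the acceleration one-form,
\begin{equation}
\mu+P=(n-1)Sw,\qquad \Theta=-n\dot S,\qquad \mathsf a=-DS/S.
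\label{kin}
\end{equation}
When $w=0$, (\ref{lin}) is the classical equation for conformally Einstein metrics \cite{Br,BEG}.

Let $\mathcal V$ be the vector space of all solutions $S$ of (\ref{lin}) on $U$, of any sign, and write $w=W(S)$. The map $W$ is linear and $\phi\in\mathcal V$. Since $\xi$ is Killing, $\partial_\eta$ maps $\mathcal V$ into itself and commutes with $W$.

\emph{Suppose that $(\mu+P)\Theta\,\omega_{ij}\neq0$ at some point.} We can then choose a connected box $U$ on which $W(\phi)$, $\dot\phi$ and $F$ are nowhere zero. The next four subsections derive a contradiction by studying the action of $\partial_\eta$ on $\mathcal V$.

\subsection{Two identities}

Let $S\in\mathcal V$ be positive and $w=W(S)$. By (\ref{kin}), the Bianchi identities of $S^{-2}\hat g$ are
\[
\dot\mu=n(n-1)w\dot S,\qquad DP=(n-1)w\,DS.
\]
Together with $\mu+P=(n-1)Sw$ they give
\[
\frac{\dd P}{n-1}=w\,\dd S+q\,e,\qquad q=S\dot w-nw\dot S.
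\]
The exterior derivative of this equation is
\[
Dw\wedge DS+qF+(\dot S\,Dw-\dot w\,DS+Dq)\wedge e=0.
\]
Its horizontal part and the coefficient of $e$ vanish separately:
\begin{align}
Dw\wedge DS+(S\dot w-nw\dot S)F&=0,\label{I}\\
S\,D\dot w-(n-1)\dot S\,Dw-nw\,D\dot S&=0.\label{II}
\end{align}

These identities are homogeneous and quadratic in $S$. Near any point they apply to $\phi+\delta S$ for small $\delta$, and the coefficient of $\delta^{2}$ shows that they hold for every $S\in\mathcal V$. By polarization they hold on the complexification $\mathcal V_{\mathbb C}$.

They also have a mixed form. Let $S,\tilde S\in\mathcal V_{\mathbb C}$ with $W(S)=0$, and put $v=W(\tilde S)$. Subtracting the identities for $\tilde S$ from those for $\tilde S+S$ gives:
\begin{equation}
W(S)=0,\ \ v\in W(\mathcal V_{\mathbb C})\quad\Longrightarrow\quad\text{(\ref{I}) and (\ref{II}) hold with $v$ in place of $w$.}
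\label{mixed}
\end{equation}

\subsection{The space of solutions has finite dimension}

We prolong (\ref{lin}), as is done for $w=0$ in \cite{BEG}. Let $J=(S,\partial_iS,w,\chi)$. We write $\simeq$ for equality up to terms linear in $J$, with smooth coefficients independent of $S$. The Ricci identity for $\hat\nabla_kS$ gives
\[
(e_j\partial_iw-e_i\partial_jw)e_k+\hat g_{jk}\partial_i\chi-\hat g_{ik}\partial_j\chi\simeq0.
\]
We evaluate this in three ways:
\begin{itemize}
\item $i,j,k$ horizontal gives $D\chi\simeq0$;
\item $i$ along $\xi$ and $j,k$ horizontal gives $\dot\chi\simeq0$;
\item $i$ horizontal and $j,k$ along $\xi$ gives $Dw\simeq D\chi$.
\end{itemize}
Together with (\ref{lin}), these show that $XJ\simeq0$ for every horizontal vector field $X$. Hence also $[X_1,X_2]J\simeq0$ for horizontal $X_1,X_2$. Near each point we can choose them with $e([X_1,X_2])=-F(X_1,X_2)\neq0$. Therefore \emph{all} first derivatives of $J$ are linear in $J$.

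So $J$ obeys a linear homogeneous ordinary differential equation along every curve, and is determined on $U$ by its value at one point. It follows that $\dim\mathcal V\leq n+4$. It also follows that a non-zero element of $\mathcal V_{\mathbb C}$ is non-zero on a dense open subset of $U$.

\subsection{There are no exponential solutions}

The space $W(\mathcal V_{\mathbb C})$ is non-zero, finite dimensional and invariant under $\partial_\eta$. Choose in it a function $v\not\equiv0$ with $\dot v=\nu v$. Since this space is a quotient of $\mathcal V_{\mathbb C}$, the number $\nu$ is also an eigenvalue of $\partial_\eta$ on $\mathcal V_{\mathbb C}$.

Let $S\in\mathcal V_{\mathbb C}$ be non-zero, with $\dot S=\lambda S$ and $\lambda\neq0$. Then $w=W(S)$ obeys $\dot w=\lambda w$, and (\ref{II}) reads
\[
(n-2)S\,Dw+nw\,DS=0.
\]
Thus $D(w^{n-2}S^{n})=0$, and (\ref{comm}) gives $(2n-2)\lambda\,w^{n-2}S^{n}=0$. As $S\neq0$ on a dense set, $W(S)=0$.

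We may therefore apply (\ref{mixed}) to $S$ and $v$:
\begin{align*}
Dv\wedge DS+(\nu-n\lambda)SvF&=0,\\
[\nu-(n-1)\lambda]\,S\,Dv&=n\lambda v\,DS.
\end{align*}
The wedge product of the second equation with $Dv$ gives $v\,Dv\wedge DS=0$. At a point where $Sv\neq0$, the first equation then gives $\nu=n\lambda$.

This holds for every non-zero eigenvalue $\lambda$. If one existed, $\nu$ would itself be a non-zero eigenvalue, and we would get $\nu=n\nu$, which is impossible. So $\partial_\eta$ is nilpotent on $\mathcal V$.

\subsection{There are no polynomial solutions}

The function $\phi$ is now a polynomial in $\eta$, of degree $r\geq1$ because $\dot\phi\neq0$. Put
\[
S_1=\partial_\eta^{r-1}\phi,\qquad S_0=\dot S_1\not\equiv0,\qquad\dot S_0=0.
\]
If $W(S_1)\not\equiv0$, let $v=W(S_1)$. Otherwise let $v$ be the last $\eta$-derivative of $W(\phi)$ (possibly the zeroth) that is not identically zero. In both cases $v\not\equiv0$ and $\ddot v=0$, and (\ref{I}) and (\ref{II}) hold for the pair $(S_1,v)$. In the second case this is by (\ref{mixed}).

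On the dense open set where $S_0\neq0$, define
\[
\tau=S_1/S_0,\qquad \ell=\dd S_0/S_0,\qquad Y=D\tau.
\]
Then $\dot\tau=1$ and $DS_1=S_0(\tau\ell+Y)$. The one-forms $\ell$ and $Y$ are horizontal and independent of $\eta$.

Equation (\ref{II}) reads $(n-1)Dv=\tau D\dot v-nv\ell$, and its $\eta$-derivative is $(n-2)D\dot v=-n\dot v\ell$. Hence
\[
Dv=-\frac{n}{n-1}\Big(v+\frac{\tau\dot v}{n-2}\Big)\ell,
\]
and (\ref{I}) becomes
\[
(nv-\tau\dot v)F=\frac{n}{n-1}\Big(v+\frac{\tau\dot v}{n-2}\Big)Y\wedge\ell.
\]
If $\dot v\not\equiv0$, we differentiate this in $\eta$ and divide by $\dot v$. If $\dot v\equiv0$, we divide by $v$. On some non-empty open set we obtain
\begin{equation}
F=\sigma\,Y\wedge\ell,\qquad \sigma=\frac{n}{(n-1)(n-2)}\quad\text{or}\quad\sigma=\frac1{n-1}.
\label{sigma}
\end{equation}
In either case $\sigma$ is a constant with $0<\sigma\leq3/2$.

We now use that both $S_0$ and $\tau S_0$ solve (\ref{lin}). Computing $[L(\tau S_0)-\tau LS_0]/S_0$ gives
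\begin{equation}
\hat\nabla\hat\nabla\tau+\ell\otimes\dd\tau+\dd\tau\otimes\ell=w_*\,e\otimes e+\chi_*\,\hat g
\label{hess}
\end{equation}
for some functions $w_*,\chi_*$. Below, indices are raised and norms are taken with $\hat g$. The gradient of $\tau$ is $X=Y^\sharp-\xi$, with $|X|^{2}=|Y|^{2}-1$. For horizontal $Z$, the Killing equation and $\dot\tau=1$ give
\[
\hat\nabla\hat\nabla\tau(\xi,Z)=-\hat g(\hat\nabla_Z\xi,X)=-\tfrac12F(Y^\sharp,Z).
\]
Also $\hat\nabla\hat\nabla\tau(X,Z)=\frac12Z(|X|^{2})$. Evaluating (\ref{hess}) on $(\xi,Z)$ and on $(X,Z)$, we find
\begin{align}
F(Y^\sharp,\cdot)&=2\ell,\label{h1}\\
\tfrac12\dd|Y|^{2}+(|Y|^{2}-1)\ell&=\big(\chi_*-\langle Y,\ell\rangle\big)Y.\label{h2}
\end{align}

Since $F$ is antisymmetric, (\ref{h1}) gives $\langle Y,\ell\rangle=0$. Substituting (\ref{sigma}) into (\ref{h1}) then gives $\sigma|Y|^{2}\ell=2\ell$. We have $\ell\neq0$ because $F\neq0$, so $|Y|^{2}=2/\sigma$ is constant. Equation (\ref{h2}) reduces to
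\[
(2/\sigma-1)\,\ell=\chi_*Y.
\]
As $\sigma\neq2$, this forces $Y\wedge\ell=0$, and so $F=0$. This is the required contradiction.

\subsection{Integration of the field equations}

Near a point where $(\mu+P)\Theta\neq0$ we now know that $F=0$. We can choose $\eta$ so that $e=\dd\eta$ and $\hat g=-\dd\eta^{2}+h$. From here on we recover, in dimension $n+1$, the irrotational solutions of \cite{CB}.

The mixed components of (\ref{lin}) give $D\dot\phi=0$, so $\phi=y(\eta)+z(x)$ with $y'\neq0$. The spatial components say that
\[
\mathrm{Hess}_h z+\frac{y+z}{n-1}\,\mathrm{Ric}(h)
\]
is a multiple of $h$. The $\eta$-derivative shows that $h$ is an Einstein metric, $\mathrm{Ric}(h)=(n-1)Kh$ with $K$ constant. Then $\mathrm{Hess}_hz=\psi h$ for some function $\psi$. The divergence of this equation is $\dd\psi=-K\,\dd z$, so $\psi=\beta-Kz$ with $\beta$ constant. It follows that $\gamma=2\beta z-Kz^{2}-|\dd z|_h^{2}$ is constant too.

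We now have $L\phi=y''\dd\eta^{2}+(\beta+Ky)h$, which is of the form (\ref{lin}). The slices $\eta=const.$ have scalar curvature $n(n-1)(K\phi^{2}+2\psi\phi-|\dd z|_h^{2})$ and all principal curvatures equal to $-y'$. The Gauss equation then gives $\mu$. We have proved:

\begin{theorem}
Let $g$ satisfy (\ref{pf}) in dimension $n+1\geq4$, and let $u/\phi$ be a conformal Killing vector, with $\phi>0$. Then $(\mu+P)\,\Theta\,\omega_{ij}=0$ everywhere. Near every point where $(\mu+P)\Theta\neq0$,
\begin{equation}
\begin{array}{l}
g=\phi^{-2}(-\dd\eta^{2}+h),\qquad u=\phi\,\partial_\eta,\qquad \phi=y(\eta)+z(x),\\[2pt]
\mathrm{Ric}(h)=(n-1)Kh,\qquad \mathrm{Hess}_hz=(\beta-Kz)h.
\end{array}
\label{metric}
\end{equation}
Conversely, every metric (\ref{metric}) satisfies the hypotheses, with $\mu+P=(n-1)w\phi$ and
\begin{equation}
w=y''+Ky+\beta,\qquad \mu=\tfrac12n(n-1)\big(y'^{2}+Ky^{2}+2\beta y+\gamma\big).
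\label{wmu}
\end{equation}
\end{theorem}

For $n=3$ the metric $h$ has constant curvature, and (\ref{metric}) is the Stephani family of \cite{CB}. This answers the question raised there. On a dense open set, a perfect fluid whose observers all see isotropic radiation is locally of one of three kinds: an Einstein space ($\mu+P=0$), a stationary solution with $\xi$ Killing ($\Theta=0$), or a member of (\ref{metric}).

Rotation does occur in the first two kinds, so no factor can be dropped from the theorem. G\"odel's universe rotates with $\Theta=0$. In Minkowski space, a dilation plus a non-zero rotation generates a flow that rotates and expands where it is timelike.

\section{Model with $div(T)\neq0$.}

We return to $n=3$, and assume (\ref{field}), (\ref{eos}), H0 and $\Theta>0$ in the rest of the paper. Conservation of $T_{ij}$ is not imposed.

\subsection{Hypothesis H0 alone}

Since $\mu+P=\frac43\kappa\rho>0$, Theorem 1 applies at every point. It gives $\kappa\rho=\frac32w\phi$. Comparing with (\ref{eos}) determines $l_p$, and $\Lambda=\mu-\kappa\rho$ determines $\Lambda$. These two relations are equivalent to the remaining field equations.

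By (\ref{kin}), the tensor $\phi^{4}(4u_iu_j+g_{ij})$ has zero divergence. Equation (\ref{eos}) then gives
\[
\nabla^iT_{ij}=T_{ij}\nabla^i\ln(\hbar c),
\]
and $T_{ij}$ is invertible. We collect the results.

\begin{theorem}
Every expanding solution has locally the metric (\ref{metric}), with $h$ of constant curvature, $y'<0$ and $w>0$. The constants are
\begin{equation}
\frac{G\hbar}{c^{3}}=\frac{45}{16\pi^{3}}\frac{w(\eta)}{\phi^{3}},\qquad \Lambda=\mu(\eta)-\frac32w(\eta)\phi,
\label{const}
\end{equation}
with $w$ and $\mu$ given by (\ref{wmu}). Conversely, every such metric gives a solution, with $c$ and $\hbar$ arbitrary positive functions and $G$, $\Lambda$ defined by (\ref{const}). Moreover, $div(T)=0$ if and only if $\hbar c$ is constant.
\end{theorem}

Spatial variation of the constants is thus possible, but it is fixed by the acceleration:
\begin{equation}
D\ln l_p^{2}=3\mathsf a,\qquad D\Lambda=\kappa\rho\,\mathsf a,\qquad \mathsf a=-\dd z/\phi.
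\label{grad}
\end{equation}
The metric is FRW, with $u$ as its fundamental flow, exactly when $\dd z=0$.

\subsection{Hypothesis H0 together with a relation between the constants}

Suppose that $\dd z\neq0$ on some box. At each fixed $\eta$ the function $\phi$ then takes a whole interval of values. We show that this conflicts with each of four conditions.

\begin{enumerate}
\item[(a)] By (\ref{grad}), neither $Dl_p$ nor $D\Lambda$ vanishes.

\item[(b)] From (\ref{const}) and $\mu'=6wy'$ we get
\begin{align*}
\dd\Lambda\wedge\dd\ln l_p^{2}&=\frac{6}{\phi}\,(w'\phi-3wy')\,\dd\eta\wedge\dd z,\\
\dd\Lambda\wedge\dd\phi&=-\frac32\,(w'\phi-4wy')\,\dd\eta\wedge\dd z.
\end{align*}
If either form vanished on the box, a linear polynomial in $\phi$ would vanish on an interval. That would give $wy'=0$, which is false.

\item[(c)] If $l_p\phi$ were constant, (\ref{const}) would give $\phi\propto w(\eta)$, and so $\dd z=0$.

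\item[(d)] Assume H1, H2 and H3. The case $d_0=0$ is excluded by (a). H1 and H2 make $c\,l_p$ constant, so H3 gives $t^{2}\propto l_p^{2}/\Lambda$. Differentiating along $u$ and squaring,
\begin{equation}
\Big(u^i\partial_i\ln\big|l_p^{2}/\Lambda\big|\Big)^{2}=\frac{4}{c^{2}t^{2}}=\frac{4\Lambda}{d_0}.
\label{H3}
\end{equation}
At fixed $\eta$, (\ref{const}) shows that the left side is the square of a rational function of $\phi$. The right side is a polynomial in $\phi$ of degree exactly one, since $w>0$. These cannot agree on an interval.
\end{enumerate}

\begin{theorem}
An expanding solution is locally FRW if any one of the following holds throughout:
\begin{enumerate}
\item[(a)] $l_p$ or $\Lambda$ has no spatial gradient in the frame of the radiation;
\item[(b)] $\dd\Lambda\wedge\dd l_p=0$ or $\dd\Lambda\wedge\dd\phi=0$;
\item[(c)] $l_p\phi$ is constant;
\item[(d)] H1, H2 and H3 all hold.
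\end{enumerate}
\end{theorem}

By (d), the symmetry assumed in \cite{BA} follows from H0 and the other hypotheses of that paper, although the curvature $K$ stays free. Condition (b) covers every law $\Lambda=\Lambda(l_p)$. For example, it covers any model with fixed $c$ and $\hbar$ in which $G$ and $\Lambda$ follow a single renormalization group trajectory, however the running scale depends on position.

\section{Gauge invariance.}

Following Petit \cite{Pe}, Ref.~\cite{BA} calls the Schr\"odinger, Klein-Gordon and Maxwell equations gauge invariant when their dimensionless forms do not change with time. For the masses this means that $\hbar/(mc)$ is proportional to $f$. The Planck problem is said to be absent when $l_p$ is also proportional to $f$.

Without symmetry there is no scale factor, and its place is taken by the thermal wavelength $1/\phi$. The two conditions become
\begin{equation}
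\frac{\hbar\phi}{mc}=const.,\qquad l_p\phi=const.
\label{gauge}
\end{equation}
The first fixes the masses of test particles. We now solve the model under the second.

By Theorem 3(c) the metric is FRW. We absorb $z$ into $y$ and put
\[
f=1/\phi,\qquad \dd s=f\,\dd\eta,\qquad \epsilon=\frac{8\pi^{3}}{15}l_p^{2}\phi^{2}.
\]
Then $\kappa\rho=\epsilon/f^{2}$, and the Bianchi identity is $\dd\mu/\dd f=-4\epsilon/f^{3}$. Integrating, and using $\mu=3[(\dd f/\dd s)^{2}+K]/f^{2}$, we obtain
\begin{equation}
\Lambda=\frac{\epsilon}{f^{2}}+\Lambda_0,\qquad \Big(\frac{\dd f}{\dd s}\Big)^{2}=\frac{2\epsilon}{3}-K+\frac{\Lambda_0}{3}f^{2},
\label{family}
\end{equation}
with $\Lambda_0$ a constant.

Add H1 and $div(T)=0$. By Theorem 2, H2 holds, and so $c\,l_p$ is constant. With (\ref{gauge}) this gives
\begin{equation}
c\propto f^{-1},\quad\hbar\propto f,\quad G\propto f^{-2},\quad m\propto f,\quad\rho\propto f^{-4}.
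\label{scal}
\end{equation}

Finally add H3. By (\ref{family}), $\Lambda\not\equiv0$, so $d_0\neq0$. Equation (\ref{H3}) becomes the polynomial identity
\[
d_0\Big(\frac{2\epsilon}{3}-K+\frac{\Lambda_0}{3}f^{2}\Big)(2\epsilon+\Lambda_0f^{2})^{2}=(\epsilon+\Lambda_0f^{2})^{3}.
\]
If $\Lambda_0\neq0$, it fails at $f^{2}=-2\epsilon/\Lambda_0$. Hence $\Lambda_0=0$. The alternative hypothesis $\Lambda\propto f^{-2}$ of \cite{BA} gives $\Lambda_0=0$ at once.

Measuring $s$ from $f=0$, we get $f=v_0s$ with $v_0^{2}=2\epsilon/3-K>0$. The time elapsed since $f=0$ is $t=\int\dd s/c\propto s^{2}$, so $ct=s/2$. Then (\ref{scal}) turns into (\ref{BA}), and H3 holds with $d_0=\epsilon/(4v_0^{2})$, which is $3/8$ for $K=0$.

\begin{theorem}
With no symmetry assumed, the expanding solutions with $l_p\phi=const.$ are locally the FRW models (\ref{family}). If (\ref{gauge}), H1 and $div(T)=0$ hold, the constants obey (\ref{scal}). If H3 or $\Lambda\propto\phi^{2}$ also holds, they obey (\ref{BA}) and $\rho\propto t^{-2}$, for every curvature $K<2\epsilon/3$.
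\end{theorem}

This last solution has no particle horizon, since $\int\dd s/f$ diverges at $s=0$. In terms of $s$ it reads $f\propto s$, $l_p^{2}\propto s^{2}$, $\Lambda\propto s^{-2}$, which is the fixed point solution of \cite{BR} for radiation.

The condition $div(T)=0$ cannot be left out. For any $\varkappa>0$, keep this metric and the same $l_p$, $\phi$ and $\Lambda$. Put $s\propto t^{\varkappa}$, $c=\dd s/\dd t$, $G\propto c^{2}$, $\hbar=l_p^{2}c^{3}/G$ and $m\propto\hbar/(cf)$. Then H0, H1, H3, (\ref{gauge}) and $\rho\propto t^{-2}$ all hold, while
\[
\hbar c\propto t^{4\varkappa-2}.
\]
So gauge invariance does not single out $\hbar c=const.$; conservation of energy and momentum does. These solutions differ only by time-dependent units, in agreement with the general point made in \cite{Du}.

\section{Conclusions.}

A perfect fluid with $\mu+P\neq0$ whose observers all see isotropic radiation cannot rotate while it expands, whatever its equation of state. This completes the classification of expanding solutions begun in \cite{EGS,Co,CB}. It also gives the general expanding solution of the varying-constants equations with black-body radiation, namely (\ref{metric}) with (\ref{const}). The homogeneity, the isotropy and the power laws that were inputs in \cite{BA} become consequences of the conditions in Theorems 3 and 4.

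The metric (\ref{metric}) is unchanged if other perfect fluids move with the radiation, provided the total $\mu+P$ is non-zero. Our results do not cover fluids moving relative to the radiation, photon creation, or field equations containing derivatives of $G$, as in Brans-Dicke theory. They concern exact solutions, and we make no claim that (\ref{BA}) fits observations.

\end{document}
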